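\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\supp}{supp}

\title{Quotient maps between group algebras acting on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed, amenable, normal subgroup of a second countable locally compact
group $G$. We prove that the canonical homomorphism $F^p_\lambda(G)\to F^p_\lambda(G/N)$
between the algebras of $p$-pseudofunctions is a quotient map whenever $G/N$ is exact.
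Gardella and Thiel obtained this for $G$ discrete and $G/N$ finite, and expected that no
hypothesis on $G/N$ is needed. We disprove this: there is a finitely generated group $G$
with a central subgroup $N\cong\Z$ for which the homomorphism is surjective only when
$p=1$ or $p=2$.

For the universal group algebras on $L^p$-spaces, in contrast, every closed normal
subgroup gives rise to a quotient map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a locally compact group $G$ and $p\in[1,\infty)$, the convolution algebra $L^1(G)$ has
two distinguished completions that act on $L^p$-spaces. The norm coming from the left
regular representation on $L^p(G)$ yields Herz's algebra $F^p_\lambda(G)$ of
$p$-pseudofunctions \cite{Her}. The supremum of the norms coming from all contractive
representations on $L^p$-spaces yields the universal algebra $F^p(G)$ of \cite{Phi} and
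\cite{GT1}. When $p=2$, these are the reduced and the full group $C^*$-algebra, and for a
closed normal subgroup $N$ of $G$ one has two classical facts:
\begin{enumerate}
\item[(a)] $C^*(G/N)$ is canonically a quotient of $C^*(G)$;
\item[(b)] if $N$ is amenable, then $C^*_\lambda(G/N)$ is canonically a quotient of
$C^*_\lambda(G)$.
\end{enumerate}

For other exponents, the corresponding homomorphisms still exist and have dense range.
However, nothing forces their ranges to be closed. Gardella and Thiel proved the analog of
(b) for $G$ discrete and $G/N$ finite \cite[Theorem~2.5]{GT2}. They left the analog of (a)
open, and stated the expectation that the analog of (b) holds with no assumption on $G/N$;
see the comments before Theorem~2.5 and after Example~2.6 in \cite{GT2}. (Their
application, on the dependence of $F^p_\lambda(\Z)$ on $p$, was extended to general groups
in \cite{GT3}, and we do not return to it.)

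The closest other results known to us are the following. For abelian groups, the problem
amounts to extending Fourier multipliers from a closed subgroup of the dual, which is a
classical topic; see \cite{Cow}. Ahmadpoor and Shams Yousefi \cite[Section~3]{AS} showed
that the map $B_p(G/N)\to B_p(G)$ between Runde's $p$-Fourier--Stieltjes algebras is
isometric. By duality, this is the analog of (a) for the completion defined by quotients
of subspaces of $L^p$-spaces. Together with \cite[Theorem~3.7]{GT1}, it gives the analog
of (b) when $G$ itself is amenable.

We settle both problems from \cite{GT2}. Let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item The map $F^p(G)\to F^p(G/N)$ is always a quotient map
(Theorem~\ref{thm:full}, which also covers three related completions).
\item If $N$ is amenable and $G/N$ is exact, then $F^p_\lambda(G)\to F^p_\lambda(G/N)$ is a
quotient map. Exactness can be dropped if $N$ is compact or if the extension splits
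(Theorem~\ref{thm:reduced}).
\item There are a discrete group $G$ on three generators and a central subgroup $N\cong\Z$
such that $F^p_\lambda(G)\to F^p_\lambda(G/N)$ fails to be surjective for every
$p\in(1,\infty)\setminus\{2\}$ (Theorem~\ref{thm:counter}).
\end{enumerate}

Statement (2) applies, for instance, when $G/N$ is amenable, almost connected, hyperbolic,
or countable and linear. Our main result is (3), and it occupies Section~3. By (2), any
such example must involve a non-exact group. Ours is built from the groups containing
expanders that were constructed by Osajda \cite{Osa}, following Gromov \cite{Gro}. The
idea of using almost invariant vectors carried by the expanders comes from the work of
Higson, Lafforgue and Skandalis \cite{HLS}.

\medskip

All locally compact groups in this paper are second countable and carry a left Haar
measure. A \emph{quotient map} is a linear map which sends the open unit ball onto the open
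unit ball. A contraction between Banach spaces is a quotient map as soon as each element
$y$ of some dense subspace of the target has preimages of norm arbitrarily close to
$\|y\|$. We write $p'$ for the exponent conjugate to $p$, and $\|T\|_{p\to p}$ for the norm
of a matrix $T$ as an operator on $\ell^p$. The canonical basis of a group ring $\C[G]$ is
denoted by $(u_g)_{g\in G}$, and $1_W$ stands both for the indicator function of a set $W$
and for multiplication by it.

\section{Lifting properties}

This section contains the positive results. We first fix notation for the universal
completions, following \cite{GT1}.

\begin{df}
Let $p\in[1,\infty)$. We write $\mathcal{L}^p$, $\mathcal{SL}^p$, $\mathcal{QL}^p$ and
$\mathcal{QSL}^p$ for the classes of separable $L^p$-spaces, of their closed subspaces, of
their quotients, and of the quotients of their closed subspaces. If $\E$ is one of these
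classes, then $F_\E(G)$ is the completion of $L^1(G)$ in the norm
$\|f\|_\E=\sup_\varphi\|\varphi(f)\|$, where $\varphi$ runs through the contractive
representations of $L^1(G)$ on spaces in $\E$. Thus $F^p(G)=F_{\mathcal{L}^p}(G)$.
\end{df}

For a closed normal subgroup $N$ of $G$, pushing measures forward defines a quotient
homomorphism $\psi_N\colon L^1(G)\to L^1(G/N)$; see \cite[Chapter~3]{RS}. If $\nu$ is a
probability measure on $N$, then
\[
\psi_N(\nu*f)=\psi_N(f*\nu)=\psi_N(f).
\]
All lifts in this section are obtained by choosing $\nu$ suitably.

We need two facts about Banach spaces. Let $p\in(1,\infty)$.
\begin{itemize}
\item If separability is dropped from its definition, each of the four classes consists of
uniformly convex spaces and is closed under ultraproducts \cite{Hei}. It is also closed
under passing to $1$-complemented subspaces, that is, to ranges of contractive
projections. (For $L^p$-spaces see \cite{Tza}; the other cases are obvious.) The separable
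members of the enlarged class lie in the original one, because countably many vectors in an
$L^p$-space lie in a separable closed sublattice.
\item In a reflexive space, every separable subspace is contained in a separable
$1$-complemented subspace \cite{Lin}. The closure of an increasing union of
$1$-complemented subspaces is again $1$-complemented, as one sees by taking a weak operator
cluster point of the projections.
\end{itemize}

As mentioned above, the case $\E=\mathcal{QSL}^p$ of the next theorem appears in dual form
in \cite{AS}.

\begin{thm}\label{thm:full}
Let $N$ be a closed normal subgroup of a locally compact group $G$, let $p\in[1,\infty)$,
and let $\E$ be one of $\mathcal{L}^p$, $\mathcal{SL}^p$, $\mathcal{QL}^p$,
$\mathcal{QSL}^p$. Then $\psi_N$ extends to a quotient map $F_\E(G)\to F_\E(G/N)$.
\end{thm}

\begin{proof}
For $p=1$ the norm $\|\cdot\|_\E$ is the $L^1$-norm, so assume that $p>1$. The map $\psi_N$
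is contractive for $\|\cdot\|_\E$, since representations can be composed with it.

Let $(n_j)_{j\geq1}$ be a dense sequence in $N$, and put
\[
\mu=\sum_{j\geq 1}2^{-j}\delta_{n_j},\qquad \nu_k=\frac1k\sum_{j=1}^k\mu^{*j}.
\]
Then $\|\mu*\nu_k-\nu_k\|\leq 2/k$. Fix $f\in L^1(G)$ and set $t=\inf_k\|f*\nu_k\|_\E$. It
suffices to prove that $t\leq\|\psi_N(f)\|_\E$.

Choose contractive representations $\varphi_k$ of $L^1(G)$ on spaces in $\E$, and unit
vectors $\xi_k$, with $\|\varphi_k(f*\nu_k)\xi_k\|\geq t-1/k$. Let $\varphi$ be their
ultraproduct along a free ultrafilter, acting on the space $E$. Let $(e_k)$ be a
contractive approximate identity of $L^1(G)$, and let $\xi'\in E$ be the class of
$(\varphi_k(e_k*\nu_k)\xi_k)_k$. For $g\in L^1(G)$, the vector $\varphi(g)\xi'$ is the
class of $(\varphi_k(g*\nu_k)\xi_k)_k$. Hence
\begin{equation}\label{eq:xi}
\|\xi'\|\leq1,\qquad \|\varphi(f)\xi'\|\geq t,\qquad
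\varphi(g*\mu)\xi'=\varphi(g)\xi'\quad\text{for all } g\in L^1(G).
\end{equation}

A weak operator cluster point $P$ of $(\varphi(e_k))_k$ is a contractive projection onto
the closed span $E_0$ of $\varphi(L^1(G))E$, and $\varphi(g)P=\varphi(g)$ for all $g$. Thus
$\xi=P\xi'$ also satisfies \eqref{eq:xi}. On $E_0$ the representation $\varphi$ is
nondegenerate, so it is the integrated form of a strongly continuous isometric
representation $U$ of $G$. The last condition in \eqref{eq:xi} now gives
$\sum_j2^{-j}U(n_j)\xi=\xi$. By strict convexity, $U(n_j)\xi=\xi$ for all $j$, so $\xi$ is
fixed by $N$.

The same argument shows that the space $E_1$ of $N$-fixed vectors in $E_0$ equals
$\ker(1-U(\mu))$. It is therefore $1$-complemented, by the mean ergodic theorem. It is
$G$-invariant because $N$ is normal. Starting from $\C\xi$, pass alternately to the closed
span of the $G$-orbit and to a larger separable $1$-complemented subspace of $E_1$. The
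closure $E_2$ of the union is separable, $G$-invariant and $1$-complemented. Hence
$E_2\in\E$, and $U$ induces an isometric representation of $G/N$ on $E_2$ whose integrated
form sends $\psi_N(f)$ to $\varphi(f)|_{E_2}$. Consequently
$\|\psi_N(f)\|_\E\geq\|\varphi(f)\xi\|\geq t$.
\end{proof}

We pass to the reduced algebras. Let $H$ be a closed subgroup of $G$, and assume that $H$
is normal or that $G$ is discrete. We write $\lambda$ and $\lambda_{G/H}$ for the
representations of $G$ by left translation on $L^p(G)$ and $L^p(G/H)$. There is a Borel
section $\sigma\colon G/H\to G$ which sends compact sets to relatively compact sets
\cite[Lemma~1.1]{Mac}. By Weil's formula, the bijection $(q,n)\mapsto\sigma(q)n$ identifies
$L^p(G/H\times H)$ with $L^p(G)$.

The following transference principle is well known; compare \cite{Ank} and
\cite[Section~4]{Gar}. We include the short proof.

\begin{lma}\label{lma:transfer}
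If $H$ is as above and amenable, then $\|\lambda_{G/H}(f)\|\leq\|\lambda(f)\|$ for all
$f\in L^1(G)$.
\end{lma}

\begin{proof}
Let $f\in C_c(G)$, $\xi\in C_c(G/H)$ and $\ep>0$. The elements
$\sigma(sq)^{-1}s\sigma(q)$, for $s\in\supp f$ and $q\in\supp\xi$, form a relatively
compact subset of $H$. By Reiter's condition, there is a unit vector $\zeta\in L^p(H)$ that
each of them moves by at most $\ep$. Then
\[
\|\lambda(s)(\xi\otimes\zeta)-\lambda_{G/H}(s)\xi\otimes\zeta\|\leq\ep\|\xi\|
\]
for $s\in\supp f$, and so
$\|\lambda_{G/H}(f)\xi\|\leq(\|\lambda(f)\|+\ep\|f\|_1)\|\xi\|$.
\end{proof}

In particular, if $N$ is amenable and normal, then $\psi_N$ extends to a contractive
homomorphism
\[
\pi\colon F^p_\lambda(G)\to F^p_\lambda(G/N).
\]

We use exactness in the form of property~A. By \cite[Theorem~A]{BCL} and
\cite[Section~2]{DL}, a locally compact group $Q$ is exact if and only if for every compact
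$C\subseteq Q$ and every $\delta>0$ there are a compact set $L\subseteq Q$ and a continuous
map $q\mapsto\eta_q$ from $Q$ to the nonnegative unit vectors of $L^1(Q)$ such that
\begin{equation}\label{eq:A}
\supp\eta_q\subseteq qL\quad\text{and}\quad\|\eta_{qs}-\eta_q\|_1\leq\delta
\qquad\text{for all } q\in Q,\ s\in C.
\end{equation}
The first half of the next proof is the averaging argument of \cite[Theorem~2.5]{GT2},
carried out over a subset of $G/N$. The second half is an instance of operator norm
localization, as in \cite{CTWY} and \cite{SW}.

\begin{thm}\label{thm:reduced}
Let $N$ be a closed, amenable, normal subgroup of a locally compact group $G$, and let
$p\in[1,\infty)$. Assume one of the following:
\begin{enumerate}
\item $G/N$ is exact;
\item $N$ is compact;
\item $G\to G/N$ has a section which is a continuous homomorphism.
\end{enumerate}
Then $\pi\colon F^p_\lambda(G)\to F^p_\lambda(G/N)$ is a quotient map.
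\end{thm}

\begin{proof}
Put $Q=G/N$ and write $\bar x=xN$. In case (3), let $\sigma$ be the given section. Fix
$\ep>0$ and $f\in C_c(G)$ with $\|f\|_1\leq1$. We will find a probability measure $\nu$ on
$N$ with $\|\lambda(\nu*f)\|\leq\|\pi(f)\|+2\ep$, which proves the theorem. Define
\[
d\colon G\times Q\to N,\qquad d(s,q)=\sigma(sq)\sigma(q)^{-1}s^{-1}.
\]

Let $L\subseteq Q$ be a closed set such that $d(\supp f\times L)$ is relatively compact. We
claim that there is $\nu$ such that
\begin{equation}\label{eq:local}
\|\lambda(\nu*f)\xi\|\leq(\|\pi(f)\|+\ep)\|\xi\|
\end{equation}
for all $\xi\in L^p(G)$ which vanish off the preimage of $L$.

Since $N$ is amenable, we can choose $\nu$ with $\|\nu*\delta_n-\nu\|\leq\ep$ for all
$n\in d(\supp f\times L)$. Consider the representation $\lambda_0=\lambda_Q\otimes1$ of $G$
on $L^p(Q\times N)=L^p(G)$. By Fubini's theorem, $\|\lambda_0(f)\|=\|\pi(f)\|$. The isometry
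$\lambda_0(s)$ is induced by the transformation $x\mapsto d(s,\bar x)sx$ of $G$. Therefore
$\lambda_0(s)\xi$ and $\lambda(d(s,q))\lambda(s)\xi$ agree on the coset $sq$. Left
convolution by a measure on $N$ acts on each coset separately, with norm at most the total
variation of the measure. For $s\in\supp f$ and $\xi$ as in the claim, this gives
\[
\|\lambda(\nu)\lambda(s)\xi-\lambda(\nu)\lambda_0(s)\xi\|\leq\ep\|\xi\|.
\]
Integration against $f$ proves the claim.

In case (2) we may take $L=Q$. The same is true in case (3), where
$d(s,q)=\sigma(\bar s)s^{-1}$. This settles these two cases.

In case (1), choose $L$ and $\eta$ as in \eqref{eq:A}, for the image $C$ of $\supp f$ and
for $\delta=\ep^p$. Let $\nu$ be given by the claim. Right translations commute with
$\lambda$ and are multiples of isometries, so \eqref{eq:local} also holds for functions
that vanish off the preimage of $Lz^{-1}$, for any $z\in Q$. Using a jointly measurable
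version of $\eta$, define an isometry
\[
V\colon L^p(G)\to L^p(G\times Q),\qquad (V\xi)(x,z)=\eta_{\bar x^{-1}}(z)^{1/p}\,\xi(x).
\]
The function $(V\xi)(\cdot,z)$ vanishes off the preimage of $Lz^{-1}$. Moreover,
\eqref{eq:A} and the inequality $|\alpha^{1/p}-\beta^{1/p}|^p\leq|\alpha-\beta|$ show that
$\|V\lambda(s)-(\lambda(s)\otimes1)V\|\leq\ep$ whenever $\bar s\in C$. This applies to all
$s$ in the support of $\nu*f$. For every $\xi\in L^p(G)$ we obtain
\[
\|\lambda(\nu*f)\xi\|\leq\|(\lambda(\nu*f)\otimes1)V\xi\|+\ep\|\xi\|
\leq(\|\pi(f)\|+2\ep)\|\xi\|.\qedhere
\]
\end{proof}

\section{A counterexample: Is
\texorpdfstring{$F^p_\lambda(G)\to F^p_\lambda(G/N)$}{Fp(G) to Fp(G/N)} always onto?}

We now show that the answer is negative, even for a central subgroup $N\cong\Z$. The plan
is as follows. The group ring of $K=\Z_m^2$ contains an element $a$ whose norm is large for
$p\neq2$, although its image in each cyclic quotient has norm at most $2$. We build a group
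$G$ whose Cayley graph contains coverings of a sequence of expanders. In $G$ these
coverings see all of $K$, while in $G/N$ each of them sees just one cyclic quotient of $K$.
This leads to a contraction $\Phi\colon F^p_\lambda(G)\to F^p_\lambda(K)$, and to an element
$f$ such that $\pi(f)$ is small and $\Phi(f)$ is comparable to $a$. Every character of $K$
factors through a cyclic quotient, and this forces $\Phi$ to vanish on the kernel of $\pi$.
Hence all preimages of $\pi(f)$ are large.

Until the end of Proposition~\ref{prop:main}, we fix an odd prime $m$, we put $K=\Z_m^2$,
and $p$ denotes any exponent with $\max\{p,p'\}\leq m$. The groups to be constructed depend
on $m$ but not on $p$.

\begin{eg}\label{eg:a}
Let $C_0,\ldots,C_m$ be the subgroups of $K$ of order $m$, and set
\[
a=\frac1m\sum_{j=0}^m(-1)^j1_{C_j}\in\C[K].
\]
Then $a(0)=0$ and $|a(k)|=1/m$ for $k\neq0$, so $\|a\|_1\leq m$. The image of
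$\frac1m1_{C_j}$ in $\C[K/C_i]$ is the unit if $j=i$, and the uniform probability measure
otherwise. Since the signs add up to zero, the image of $a$ is, up to sign, the difference
of these two elements. In particular, it has $\ell^1$-norm at most $2$.
\end{eg}

Next, we need expanders whose edges are colored by $K$ so that each color class expands
well.

\begin{lma}\label{lma:graphs}
There are an integer $D\geq(2m)^m$ and finite, connected, $D$-regular bipartite graphs
$X_n$, for $n\geq 1$, with edges colored by $K$, such that the following hold.
\begin{enumerate}
\item The girth $g_n$ of $X_n$ tends to infinity, and $\operatorname{diam}(X_n)/g_n$ is
bounded.
\item Let $B_{n,k}$ be the adjacency matrix of the edges of color $k$, with rows indexed by
the left and columns by the right vertices of $X_n$. Let $J_n$ be the matrix of the same
shape with all entries equal to $2/|X_n|$, where $|X_n|$ is the number of vertices. Then
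\[
\Big\|\frac{m^2}{D}B_{n,k}-J_n\Big\|_{p\to p}\leq\frac1m
\]
for all $n$, all $k\in K$, and all $p$ with $\max\{p,p'\}\leq m$.
\end{enumerate}
\end{lma}

\begin{proof}
Regard $K$ as the field with $m^2$ elements. Let $d\in\N$ and a prime $l\equiv1\pmod4$ be
parameters, and put $t=|K^d|$ and $D=l+1$. For each large prime $q\equiv1\pmod{4lt}$,
Lubotzky, Phillips and Sarnak \cite{LPS} construct a $D$-regular graph of girth at least
$2\log_lq$, on a set $V$ of $q(q^2-1)/2$ vertices, whose adjacency matrix $B$ satisfies
\[
\|B/D-J\|_{2\to2}\leq2D^{-1/2}.
\]
Here all entries of $J$ are $1/|V|$. Let $X$ be the bipartite double cover of this graph.
As $t$ divides $|V|$, there is a map $\iota\colon V\to K^d$ with fibers of equal size. Give
an edge from the left vertex $x$ to the right vertex $y$ the color
$\iota(x)\cdot\iota(y)\in K$, where the dot is the standard bilinear form.

For a matrix $T$ indexed by $V$, let $T^{(k)}$ arise from $T$ by replacing the entries with
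$\iota(x)\cdot\iota(y)\neq k$ by zero. It is a sum of at most $t^2$ blocks of $T$, so
$\|T^{(k)}\|_{2\to2}\leq t^2\|T\|_{2\to2}$. Summing over the nontrivial additive characters
$\chi$ of $K$, we have
\[
m^2J^{(k)}-J=\sum_{\chi\neq1}\overline{\chi(k)}\,
\Big(\frac{\chi(\iota(x)\cdot\iota(y))}{|V|}\Big)_{x,y\in V}.
\]
The rows of $(\chi(i\cdot j))_{i,j\in K^d}$ are orthogonal, so each summand has norm
$t^{-1/2}$ on $\ell^2(V)$. It follows that
\[
\Big\|\frac{m^2}DB^{(k)}-J\Big\|_{2\to2}\leq\delta:=m^2\big(2t^2D^{-1/2}+t^{-1/2}\big).
\]
The same matrix has norm at most $m^2+1$ on $\ell^1(V)$ and on $\ell^\infty(V)$. If
$\delta\leq1$, then the Riesz--Thorin theorem bounds its norm on $\ell^p(V)$ by
$(m^2+1)\delta^{2/m}$. Choose first $d$ and then $l$ so large that this is at most $1/m$
and $D\geq(2m)^m$. Then (2) holds for all $q$.

The entries of $(B/D)^j-J=(B/D-J)^j$ have modulus at most $2^{-j}$, so all entries of $B^j$
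are positive when $j>\log_2|V|$. Hence $X$ is connected, with diameter at most
$3\log_2q+2$. Its girth is at least $2\log_lq$. Letting $q$ tend to infinity, which
Dirichlet's theorem allows, we obtain (1).
\end{proof}

Pass to a subsequence so that $1<\lfloor g_n/6\rfloor<\lfloor g_{n+1}/6\rfloor$ for all
$n$. A \emph{labeling} by a set $S$ assigns an orientation and a letter of $S$ to each
edge, so that each path spells a word in $S^{\pm1}$. Osajda's theorem
\cite[Theorem~2.7]{Osa} applies to every such sequence of finite connected graphs of
bounded degree that satisfies (1). It provides a labeling of $\bigsqcup_nX_n$ by a finite
set $S$ in which paths without backtracking spell reduced words, and such that:
\begin{itemize}
\item[($*$)] the word spelled by a path without backtracking in $X_n$, of length at least
$g_n/6$, is spelled by no other path in $\bigsqcup_jX_j$.
\end{itemize}
Orient each edge from left to right, and relabel it by the pair formed by its color and its
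old label, read in that direction. Both properties survive. We may therefore assume that
all edges point from left to right, and that an edge with letter $s$ has color $c(s)$, for
a map $c\colon S\to K$. Extend $c$ to a homomorphism from the free group $\F_S$ to $K$.

Let $R\subseteq\F_S$ be the normal subgroup generated by the words spelled by closed paths,
and put $\Gamma=\F_S/R$. The Cayley graph of $\Gamma$ has an edge with letter $s$ from $x$
to $xs$. It is bipartite, since all relators have even length. By ($*$), the graphical
small cancellation condition $C'(1/6)$ holds. A \emph{copy} of $X_n$ is the image of a
label-preserving map from $X_n$ to the Cayley graph. Any two copies of $X_n$ are left
translates of each other. We collect the known results that we need.

\begin{prop}\label{prop:sc}
\begin{enumerate}
\item Label-preserving maps from $X_n$ to the Cayley graph are isometric embeddings, and a
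copy contains every geodesic between two of its vertices.
\item For each $n$, choose closed paths that freely generate $\pi_1(X_n)$. The words that
they spell, for all $n$ together, form a basis of the free abelian group $R/[\F_S,R]$.
\item Suppose that two geodesics have the same initial and the same terminal vertex, but
different last edges. Then a copy of some $X_n$ contains a terminal segment of length
greater than $g_n/3$ of each of them.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is \cite[Lemma~2.15]{GS}. By \cite[Theorem~2.18]{Gru}, the presentation of
$\Gamma$ by the cyclic reductions of the words in (2) is aspherical. Hence $R/[R,R]$ is the
free $\Z[\Gamma]$-module on these relators, and (2) follows by taking coinvariants.

For (3), discard initial segments so that the two geodesics form a simple closed path. By
\cite[Lemma~2.4]{GS}, this path bounds a disk diagram in which the boundary of each face
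$\Pi$ is labeled like a simple closed path in some $X_n$, and the interior arcs of
$\partial\Pi$ are shorter than $|\partial\Pi|/6$. An arc of $\partial\Pi$ that lies on one
of the geodesics has length at most $|\partial\Pi|/2$. Thus Strebel's classification of
bigons \cite[Theorem~2.12]{GS} applies. It says that the diagram is a single face or a
ladder. In particular, the face $\Pi$ at the terminal vertex is bounded by a terminal
segment of each geodesic and at most one interior arc. Each of the two segments is then
longer than $(1-\frac12-\frac16)|\partial\Pi|\geq g_n/3$.
\end{proof}

By (3) the Cayley graph has no multiple edges, and by (1) copies are induced subgraphs.
Since the Cayley graph is bipartite, the two endpoints of an edge have different distances
from $1$. We say that the edge \emph{descends} from the endpoint that is farther away. The
next lemma says that, apart from a forest, the Cayley graph is a disjoint union of
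subgraphs of copies.

\begin{lma}\label{lma:partition}
There is a partition of $\Gamma$ into sets, each contained in a copy, with the following
property. If an edge descends from $v$ and joins two different parts, then no other edge
descends from $v$.
\end{lma}

\begin{proof}
By ($*$), two different copies, of $X_n$ and $X_j$ say, cannot share a geodesic of length
at least $\min\{g_n,g_j\}/6$. Call a vertex $v$ \emph{attached} to a copy $Y$ of $X_n$ if
every geodesic from $1$ to $v$ has a terminal segment of length at least $g_n/6$ in $Y$.
Then each vertex is attached to at most one copy. As parts we take, for each copy, the set
of vertices attached to it, together with singletons for all remaining vertices.

Suppose that at least two edges descend from $v$, and let $\gamma$ be a geodesic from $1$
to $v$. By Proposition~\ref{prop:sc}(3), there is a copy $Y(\gamma)$ of some $X_n$ that
contains a terminal segment of $\gamma$ of length greater than $g_n/3$. This copy is
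unique, and so $Y(\gamma)=Y(\gamma')$ whenever $\gamma$ and $\gamma'$ have different last
edges. Since at least two last edges occur, $Y=Y(\gamma)$ does not depend on $\gamma$.
Hence $v$ is attached to $Y$. As $g_n/3-1\geq g_n/6$, so is the other endpoint of every
edge that descends from $v$. None of these edges therefore joins two different parts.
\end{proof}

We can now construct the group. From here on, $X_n$ is identified with a fixed copy that
contains $1$, and $\omega_n\colon\Gamma\to\{0,1\}$ is the indicator function of its vertex
set.

Let $\F_2$ be free on $t_0$ and $t_1$, and let $\Gamma$ act on
$\Lambda=\bigoplus_\Gamma\F_2$ by $(x\cdot\eta)(\gamma)=\eta(x^{-1}\gamma)$. The set $X_n$
is recorded by the abelian subgroup
\[
\Lambda_n=\{\eta\in\Lambda\colon\eta(\gamma)\in\langle t_{\omega_n(\gamma)}\rangle
\text{ for all }\gamma\in\Gamma\}.
\]
For $\eta\in\Lambda$ and $\gamma\in\Gamma$, put
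\[
P_n(\eta,\gamma)=\frac{|\{x\in X_n\colon x\gamma\in X_n,\ x\cdot\eta\in\Lambda_n\}|}{|X_n|}.
\]
A diagonal argument gives an infinite set $I\subseteq\N$ along which $P_n$ converges
pointwise to a function $P$. Having fixed $I$, choose ordered bases $(v_n,v_n')$ of $K$
over $\Z_m$, for $n\geq 1$, so that each ordered basis occurs for infinitely many $n\in I$.

Consider the abelian group
\[
A=\Z z\oplus\bigoplus_{n\geq1}\Z_mz_n.
\]
Define a homomorphism $\tau_n\colon\F_S\to A$ on letters $s\in S$ by
\[
\tau_n(s)=n\beta z+\alpha z_n,\qquad\text{where } c(s)=\beta v_n+\alpha v_n'
\text{ and } 0\leq\alpha,\beta<m.
\]
By Proposition~\ref{prop:sc}(2), there is a homomorphism $\tau\colon R\to A$ which vanishes
on $[\F_S,R]$ and agrees with $\tau_n$ on the words spelled by closed paths in $X_n$, for
every $n$. Therefore
\[
\tG=(\F_S\times A)/\{(w,-\tau(w))\colon w\in R\}
\]
is a central extension of $\Gamma$ by $A$. We write $[w,b]$ for the class of $(w,b)$, we
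identify $s\in S$ with $[s,0]$ and $b\in A$ with $[1,b]$, and we use a bar for images in
$\Gamma$. For $x\in X_n$, set $\sigma_n(x)=[w,-\tau_n(w)]$, where $w$ is spelled by a path
in $X_n$ from $1$ to $x$. By the choice of $\tau$, this lift of $x$ does not depend on the
path. Hence, if $w$ is spelled by a path in $X_n$ from $x$ to $y$, then
\begin{equation}\label{eq:section}
\sigma_n(x)[w,0]=\tau_n(w)\sigma_n(y).
\end{equation}

Finally, let $\tG$ act on $\Lambda$ through $\Gamma$, and set
\[
G=\Lambda\rtimes\tG,\qquad N=\Z z,\qquad Q=G/N=\Lambda\rtimes(\tG/N).
\]
Then $G$ is countable, and $N$ is central and infinite cyclic. The role of $a$ will be
played by
\[
h=\frac{m^2}D\sum_{s\in S}a(c(s))u_s\in\C[\tG].
\]

Since edges correspond to right multiplication, it is convenient to let groups act on the
right. For any right action, we write $(\rho(g)\xi)(y)=\xi(yg)$ for the associated
representation on $\ell^p$. Inversion intertwines left and right translations. Thus the
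right regular representation computes the norm of $F^p_\lambda$, and
Lemma~\ref{lma:transfer} holds for spaces of right cosets.

\begin{lma}\label{lma:compression}
Let $W\subseteq\Gamma$ be a set in which every point has at most $D$ neighbors belonging to
$W$, and let $\widetilde W$ be its preimage in $\tG/N$. Then the operator
$T=1_{\widetilde W}\rho(h)1_{\widetilde W}$ on $\ell^p(\tG/N)$ has norm at most $4$.
\end{lma}

\begin{proof}
The nonzero entries of $T$ are in positions $(x,xs)$, with $s\in S$, and have modulus at
most $m/D$. Write $T=T_0+T_-+T_+$ as follows. The entry in position $(x,y)$ goes to $T_0$
if $\bar x$ and $\bar y$ lie in the same part of the partition in
Lemma~\ref{lma:partition}. Otherwise it goes to $T_-$ or to $T_+$, according to whether
$\bar y$ is closer to $1$ than $\bar x$ or not.

The matrix $T_-$ has at most one nonzero entry in each row, and at most $D$ in each column.
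So $\|T_-\|_{\infty\to\infty}\leq m/D$ and $\|T_-\|_{1\to1}\leq m$, and interpolation gives
\[
\|T_-\|_{p\to p}\leq mD^{-1/p'}\leq mD^{-1/m}\leq\tfrac12.
\]
Exchanging rows and columns, we get $\|T_+\|_{p\to p}\leq mD^{-1/p}\leq\frac12$.

The matrix $T_0$ is block diagonal. Up to a left translation, each block is a compression
of one of the operators $h_n$ obtained by compressing $\rho(h)$ to the preimage of $X_n$.
Identify this preimage with $X_n\times A/N$ via $(x,b)\mapsto b\sigma_n(x)$. Let
$\alpha_n\colon K\to\Z_m$ be the second coordinate in the basis $(v_n,v_n')$. Modulo $N$ we
have $\tau_n(s)=\alpha_n(c(s))z_n$. Since $X_n$ is an induced subgraph, \eqref{eq:section}
gives
\[
h_n=\sum_{k\in K}a(k)\,\frac{m^2}DB_{n,k}\otimes\rho(\alpha_n(k)z_n),
\]
where $B_{n,k}$ is extended by zero to a matrix on $X_n$. By Lemma~\ref{lma:graphs}(2),
this is within $\|a\|_1/m\leq1$ of $J_n\otimes\sum_ka(k)\rho(\alpha_n(k)z_n)$. The latter
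has norm at most $2$ by Example~\ref{eg:a}. Hence $\|T_0\|_{p\to p}\leq3$.
\end{proof}

The purpose of $\Lambda$ is to imitate such compressions inside the group ring. Let
$\Sigma=\{1\}\cup S\cup S^{-1}\subseteq\Gamma$. Let $\Theta$ be the set of functions
$\theta\colon\Sigma\to\{0,1\}$ which take the value $1$ at the identity and at exactly $D$
other points. Let $t_{i,\gamma}\in\Lambda$ have value $t_i$ at $\gamma$ and be trivial
elsewhere. For an integer $M\geq1$, define the following elements of $\C[G]$:
\[
e_{i,\gamma}=\frac1M\sum_{j=1}^Mu_{t_{i,\gamma}}^j,\qquad
e_\theta=\prod_{\gamma\in\Sigma}e_{\theta(\gamma),\gamma},\qquad
e=\sum_{\theta\in\Theta}e_\theta,\qquad f_M=ehe.
\]
The factors of $e_\theta$ commute with each other.

\begin{lma}\label{lma:upper}
We have $\limsup_{M\to\infty}\|\pi(f_M)\|_{F^p_\lambda(Q)}\leq4$.
\end{lma}

\begin{proof}
All operators in this proof act on $\ell^p(Q)$. Write the elements of $Q$ as $\eta x$, with
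$\eta\in\Lambda$ and $x\in\tG/N$. Right multiplication by $t_{i,\gamma}$ replaces
$\eta(\bar x\gamma)$ by $\eta(\bar x\gamma)t_i$ and changes nothing else. Let
$\Omega_{i,\gamma}$ be the set of those $\eta x$ for which the reduced word
$\eta(\bar x\gamma)$ ends in $t_i^{\pm1}$. The operator $\rho(e_{i,\gamma})$ is a direct sum
over the left cosets of $\langle t_{i,\gamma}\rangle$, and each such coset has exactly one
point outside $\Omega_{i,\gamma}$. Computing the norm of one row and of one column, we find
\[
\|(1-1_{\Omega_{i,\gamma}})\rho(e_{i,\gamma})\|=M^{-1/p},\qquad
\|\rho(e_{i,\gamma})(1-1_{\Omega_{i,\gamma}})\|=M^{-1/p'}.
\]
Put $\Omega_\theta=\bigcap_{\gamma\in\Sigma}\Omega_{\theta(\gamma),\gamma}$. Since
$\rho(e_\theta)$ is a product of commuting contractions, any of which can be written first
or last, it follows that
\[
\|\rho(e_\theta)-1_{\Omega_\theta}\rho(e_\theta)1_{\Omega_\theta}\|
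\leq|\Sigma|\,(M^{-1/p}+M^{-1/p'}).
\]
The sets $\Omega_\theta$ are pairwise disjoint; call their union $\Omega$. Then
$\Delta=\sum_\theta1_{\Omega_\theta}\rho(e_\theta)1_{\Omega_\theta}$ is a contraction with
$\Delta=1_\Omega\Delta1_\Omega$, and $\|\rho(e)-\Delta\|\to0$ as $M\to\infty$. Therefore
\[
\limsup_{M\to\infty}\|\rho(f_M)\|\leq\|1_\Omega\rho(h)1_\Omega\|.
\]

The operator on the right is a direct sum over the cosets $\eta(\tG/N)$. For fixed $\eta$,
the set $\{x\colon\eta x\in\Omega\}$ is the preimage of a set $W\subseteq\Gamma$. If
$\gamma\in W$, then $\eta(\gamma)$ ends in $t_1^{\pm1}$, and exactly $D$ neighbors of
$\gamma$ share this property. Hence Lemma~\ref{lma:compression} applies to each summand.
\end{proof}

The next lemma controls all preimages of an element at once, including those that are not
finitely supported.

\begin{lma}\label{lma:Phi}
There is a linear contraction $\Phi\colon F^p_\lambda(G)\to F^p_\lambda(K)$ which vanishes
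on the kernel of $\pi$ and satisfies $\Phi(u_{\eta s})=P(\eta,s)u_{c(s)}$ for all
$\eta\in\Lambda$ and $s\in S$.
\end{lma}

\begin{proof}
For each $\gamma\in\Gamma$, fix a shortest word $w_\gamma\in\F_S$ representing it; note
that $w_s=s$ for $s\in S$. Every $g\in G$ has a unique expression $g=\eta[w_\gamma,b_0]$
with $\eta\in\Lambda$, $\gamma\in\Gamma$ and $b_0\in A$. Define $\Phi\colon\C[G]\to\C[K]$
by
\[
\Phi(u_g)=P(\eta,\gamma)u_{c(w_\gamma)}.
\]

Let $A_n\subseteq A$ be generated by $nmz$ and the $z_l$ with $l\neq n$, so that
$A/A_n\cong\Z_{nm}\times\Z_m$. Define a map, which need not be a homomorphism, by
\[
\kappa_n\colon A/A_n\to K,\qquad\kappa_n(jz+iz_n)=\lfloor j/n\rfloor v_n+iv_n'.
\]
It has the following properties:
\begin{enumerate}
\item each fiber has $n$ elements;
\item $\kappa_n(b+\tau_n(w))=\kappa_n(b)+c(w)$ for all $b$ and all $w\in\F_S$;
\item for fixed $b_0\in A$, the proportion of $b\in A/A_n$ with
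$\kappa_n(b+b_0)\neq\kappa_n(b)$ tends to zero as $n\to\infty$.
\end{enumerate}
Indeed, (1) is clear, and (2) need only be checked on letters. In (3), if $j_0$ is the
coefficient of $z$ in $b_0$, then the proportion is at most $|j_0|/n$ for large $n$.

Let $H_n=\Lambda_n\times A_n$, which is an abelian subgroup of $G$. The cosets
\[
y(x,b)=H_nb\sigma_n(x),\qquad x\in X_n,\ b\in A/A_n,
\]
are pairwise distinct, and form a finite subset $Y_n$ of $H_n\backslash G$. For
$\xi\in\ell^p(K)$, let $U_n\xi\in\ell^p(H_n\backslash G)$ vanish off $Y_n$ and satisfy
\[
(U_n\xi)(y(x,b))=(n|X_n|)^{-1/p}\,\xi(\kappa_n(b)).
\]
By (1), $U_n$ is an isometry. Define $U_n'$ in the same way, with $p'$ in place of $p$.

We claim that, for the bilinear pairing between $\ell^p$ and $\ell^{p'}$,
\begin{equation}\label{eq:limit}
\lim_{n\in I}\langle\rho(f)U_n\xi,U_n'\zeta\rangle=\langle\rho(\Phi(f))\xi,\zeta\rangle
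\end{equation}
for all $f\in\C[G]$, $\xi\in\ell^p(K)$ and $\zeta\in\ell^{p'}(K)$. We may assume that
$f=u_g$ with $g=\eta[w_\gamma,b_0]$. The coset
\[
y(x,b)g=H_n\,(x\cdot\eta)\,b\,\sigma_n(x)[w_\gamma,b_0]
\]
belongs to $Y_n$ if and only if $x\cdot\eta\in\Lambda_n$ and $x\gamma\in X_n$. In that
case, the geodesic from $x$ that spells $w_\gamma$ stays in $X_n$, by
Proposition~\ref{prop:sc}(1). Then \eqref{eq:section} gives
$y(x,b)g=y(x\gamma,b+b_0+\tau_n(w_\gamma))$. Using (2), we obtain
\[
\langle\rho(g)U_n\xi,U_n'\zeta\rangle
=P_n(\eta,\gamma)\,\frac1n\sum_{b\in A/A_n}
\xi\big(\kappa_n(b+b_0)+c(w_\gamma)\big)\,\zeta(\kappa_n(b)).
\]
By (1) and (3), this converges along $I$ to
$P(\eta,\gamma)\sum_{k\in K}\xi(k+c(w_\gamma))\zeta(k)$, which proves the claim.

Since $H_n$ is amenable, Lemma~\ref{lma:transfer} and \eqref{eq:limit} show that $\Phi$
extends to a contraction $F^p_\lambda(G)\to F^p_\lambda(K)$.

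Now let $\chi$ be a character of $K$. Its kernel is nontrivial, so $\chi(v_n)=1$ for
infinitely many $n\in I$. For these $n$, the functions $U_n\chi$ and $U_n'\overline\chi$
are constant on the fibers of the equivariant $nm$-to-one map
\[
H_n\backslash G\to H_nN\backslash G=(H_nN/N)\backslash Q.
\]
Hence $f\mapsto\langle\rho(f)U_n\chi,U_n'\overline\chi\rangle$ is a matrix coefficient of
the representation on $\ell^p((H_nN/N)\backslash Q)$, given by two vectors whose norms have
product $\|\chi\|_p\|\overline\chi\|_{p'}=m^2$. Applying Lemma~\ref{lma:transfer} to the
abelian subgroup $H_nN/N$ of $Q$, we get
\[
|\langle\rho(f)U_n\chi,U_n'\overline\chi\rangle|\leq m^2\|\pi(f)\|.
\]
By \eqref{eq:limit}, it follows that
\[
\Big|\sum_{k\in K}\Phi(f)(k)\chi(k)\Big|\leq\|\pi(f)\|
\]
for $f\in\C[G]$, and then by continuity for all $f\in F^p_\lambda(G)$. If $\pi(f)=0$, then
all Fourier coefficients of $\Phi(f)$ vanish, so $\Phi(f)=0$.
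\end{proof}

\begin{prop}\label{prop:main}
Put $r=\min\{p,p'\}$. There is an element of $\C[Q]$ whose norm in $F^p_\lambda(Q)$ is at
most $5$, and all of whose preimages in $F^p_\lambda(G)$ have norm at least
$(m^2-1)^{1/r}/(3m)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lma:upper}, we can fix $M$ with $\|\pi(f_M)\|\leq5$. By Lemma~\ref{lma:Phi},
every preimage of $\pi(f_M)$ has norm at least $\|\Phi(f_M)\|$.

We claim that $\Phi(f_M)=\Phi(h)$. Fix $s\in S$ and $\theta,\theta'\in\Theta$. The element
$e_\theta u_se_{\theta'}$ is an average of elements
$u_{\eta s\eta'}=u_{\eta(s\cdot\eta')s}$. Here $\eta$ and $\eta'$ are supported on
$\Sigma$, and for $\gamma\in\Sigma$ their values are positive powers of
$t_{\theta(\gamma)}$ and $t_{\theta'(\gamma)}$, respectively. Let $x$ and $xs$ belong to
$X_n$. Positive words do not cancel, so $(x\cdot\eta)(xs\cdot\eta')$ lies in $\Lambda_n$ if
and only if both factors do. This happens precisely when
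\[
\theta(\gamma)=\omega_n(x\gamma)\quad\text{and}\quad\theta'(\gamma)=\omega_n(xs\gamma)
\qquad\text{for all }\gamma\in\Sigma.
\]
This condition does not involve the exponents in $\eta$ and $\eta'$. Since $X_n$ is an
induced $D$-regular subgraph, it holds for exactly one pair $(\theta,\theta')\in\Theta^2$.
Averaging $P_n(\eta(s\cdot\eta'),s)$ over $\eta,\eta'$ and summing over $\theta,\theta'$
thus gives $P_n(1,s)$. In the limit we get $\Phi(eu_se)=\Phi(u_s)$, and the claim follows.

For $k\in K$, the number of edges of color $k$ in $X_n$ is $|X_n|\sum_{c(s)=k}P_n(1,s)$.
Testing Lemma~\ref{lma:graphs}(2) on constant vectors, we find that
\[
\frac{m^2}D\sum_{c(s)=k}P_n(1,s)\geq\frac12\Big(1-\frac1m\Big)\geq\frac13.
\]
Hence $|\Phi(h)(k)|\geq|a(k)|/3=1/(3m)$ for all $k\neq0$. The norm of a matrix on $\ell^p$
dominates the $\ell^p$-norm of each column and the $\ell^{p'}$-norm of each row. Therefore
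\[
\|\Phi(h)\|_{F^p_\lambda(K)}\geq\|\Phi(h)\|_{\ell^r(K)}\geq\frac{(m^2-1)^{1/r}}{3m}.\qedhere
\]
\end{proof}

It remains to let $m$ vary and to place all of these groups inside a single one.

\begin{thm}\label{thm:counter}
There are a discrete group $G$ generated by three elements and a central subgroup
$N\cong\Z$ with the following property. For $p\in[1,\infty)$, the canonical homomorphism
$\pi\colon F^p_\lambda(G)\to F^p_\lambda(G/N)$ is surjective if and only if $p=1$ or $p=2$.
\end{thm}

\begin{proof}
For each odd prime $m$, let $G_m$ be the group constructed above. In the restricted direct
product of the groups $G_m$, identify all of the central elements $z$ with each other. The
result is a countable group $G_\infty$ that contains every $G_m$, and in which
$N=\langle z\rangle\cong\Z$ is central.

We embed $G_\infty$ into a finitely generated group by the method of Higman, Neumann and
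Neumann \cite{HNN}, keeping $N$ central. Let $(\gamma_i)_{i\geq0}$ enumerate $G_\infty$,
with $\gamma_0=1$. Let $\F(x,y)$ be free on $x$ and $y$, and form
$G_\infty*_N(N\times\F(x,y))$. Under the retraction onto $\F(x,y)$, each of the families
\[
(y^{-i}xy^i)_{i\geq0}\qquad\text{and}\qquad(\gamma_ix^{-i}yx^i)_{i\geq0}
\]
is mapped to a free family. Hence each of them, together with $N$, generates the direct
product of $N$ and the free group on that family. Let $G$ be the HNN extension whose stable
letter $t$ commutes with $N$ and conjugates the first family to the second, term by term.
Then $G$ contains $G_\infty$, it is generated by $x$, $t$ and $z$, and $N$ is central in
$G$.

For $p=1$, the map $\pi$ is the surjection $\ell^1(G)\to\ell^1(G/N)$. For $p=2$, it is a
$*$-homomorphism between $C^*$-algebras with dense range, so it is surjective.

Let $p\in(1,\infty)\setminus\{2\}$, put $r=\min\{p,p'\}<2$, and suppose that $\pi$ is
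surjective. By the open mapping theorem, there is $C>0$ such that every element of norm at
most $5$ has a preimage of norm at most $C$. Let $m\geq\max\{p,p'\}$ be an odd prime, and
let $f\in\C[G_m/N]$ be the element given by Proposition~\ref{prop:main}. Inclusions of
discrete groups induce isometric inclusions of the algebras $F^p_\lambda$, by
\cite[Proposition~2.3]{GT2}. Thus $f$ has a preimage $\widetilde f\in F^p_\lambda(G)$ of
norm at most $C$.

Compression to $\ell^p(G_m)$ shows that restriction of functions extends to a contraction
$F^p_\lambda(G)\to F^p_\lambda(G_m)$, and likewise for $G_m/N\subseteq G/N$. Since
$N\subseteq G_m$, these two contractions intertwine the canonical homomorphisms. So the
restriction of $\widetilde f$ is a preimage of $f$ in $F^p_\lambda(G_m)$, and
\[
C\geq\frac{(m^2-1)^{1/r}}{3m}.
\]
As $r<2$, the right-hand side tends to infinity with $m$. This contradiction completes the
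proof.
\end{proof}

By Theorem~\ref{thm:reduced}, there is no example of this kind with a finite kernel, with
an exact quotient, or with a split extension. We have not determined whether $G$ can be
chosen to be finitely presented.

\end{document}
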